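\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\LGpo}{\mathcal{L}_+^\uparrow}
\newcommand{\te}{\theta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\kae}{\kappa_{\rm e}}
\newcommand{\kam}{\kappa_{\rm m}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of Wedge Locality for Deformed Wightman Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Moyal deformations of arbitrary Wightman fields are localized in wedges, by a theorem of Grosse and Lechner. We give a short, self-contained proof of this theorem in its full generality. If the relative coordinate of two oppositely deformed fields is kept and all other variables are Fourier transformed, the deformation of their commutator becomes a linear change of variables. It shifts the relative coordinate by $\te s$, where $s$ is the mean of the incoming and outgoing total momenta. The deformed commutator is then the value of the undeformed one on a test function which lives outside its support.
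\end{abstract}

\section{Introduction}

Quantum fields on noncommutative Minkowski space \cite{DFR} do not in general commute at spacelike distances, and one has to ask how much of Einstein causality they retain. For the fields $\phi^\te_k$ obtained from a Wightman theory by twisting the tensor product of test functions with an antisymmetric matrix $\te$ \cite{Sol08,GL08}, an answer is given by the wedge locality theorem of Grosse and Lechner \cite[Theorem 4.5]{GL08}. There is a wedge $W(\te)$ such that $\phi_k^\te(x)$ is localized in $W(\te)+x$, in the sense that deformed fields with spacelike separated wedges commute or anticommute. This property is the basis of scattering theory in these models \cite{GL07,BS08}.

In this paper we derive the theorem from one algebraic identity. Let the fields $\phi^\te_k$ and $\phi^{-\te}_l$ carry momenta $p_1$ and $p_2$, and let them act on a state of total momentum $Q$. In either order, their product is twisted by $e^{-ip\te s}$, where
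\[
p=\tfrac12(p_1-p_2),\qquad s=\tfrac12\big(Q+(Q+p_1+p_2)\big).
\]
Since $p$ is conjugate to the relative coordinate $\xi=x_1-x_2$, this factor translates $\xi$ by $\te s$. The undeformed commutator is supported where $\xi^2\geq0$, by locality, and where $s$ lies in the forward cone, by positivity of the energy. The support of the deformed commutator can be read off from these two facts.

\medskip

Several proofs precede ours. The free field was treated in \cite{GL07}. Buchholz and Summers \cite{BS08} found the general mechanism, which we also use: positivity of the energy on both sides of the commutator moves the two operators further into their wedges. Their formal computation was made rigorous for bounded smooth operators in \cite{BLS}, by means of oscillatory integrals. The argument for Wightman fields in \cite{GL08} relies on a momentum space support assertion which is too strong, as Soloviev observed \cite[Remark 1]{Sol14}. Other proofs in the Wightman setting are due to Lechner \cite{Lec12} and Soloviev \cite[Theorem 1]{Sol14}.

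Soloviev's proof is the simplest one we know of, and the closest to ours. It reduces to compactly supported test functions and to matrix elements, and uses momentum conservation and associativity to transfer one twist to the left vector. It then inserts smoothed light cone cutoffs into both vectors, bounds the supports of the two resulting twisted products, and chooses the width of the cutoffs small enough for these supports to stay in opposite wedges. Here these steps are replaced by a single change of variables, applied directly to the vector-valued commutator.

The twist factor itself, and the fact that it is the same for both orderings, appear in \cite{GL08,Sol14}. The description of a single twist as a momentum-dependent translation is also known \cite{BS08,Sol14}. Our contribution is to factor the \emph{combined} twist through the relative momentum, so that one translation of one variable accounts for all of it. We take no lemma from these papers, and we also prove the facts about wedges which the full statement requires.

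\medskip

Section \ref{sec:fields} fixes the setting, and Section \ref{sec:moyal} contains the change of variables. In Section \ref{sec:comm} we apply it to the commutator and deduce wedge locality (Theorem \ref{thm:main}). Section \ref{sec:concl} contains concluding remarks.

\medskip

We write $x\cdot y=x^T\eta y$ with $\eta={\rm diag}(1,-1,-1,-1)$, $V_+$ for the closed forward light cone, and $O'$ for the set of points spacelike to all of $O\subset\Rl^4$. As in \cite{GL08}, a real antisymmetric matrix $\te$ acts on vectors by $q\mapsto\te\eta q$. This vector is abbreviated $\te q$, and $p\te q:=p\cdot(\te q)=-q\te p$. The Fourier transform is $\tilde f(p)=\int d^4x\,e^{ip\cdot x}f(x)$ in each variable. Its sign and normalization differ from those in \cite{GL08}, which has no effect on the twisted product \eqref{moyal}. Finally, $g_{(a)}$ denotes the function $g$ translated by $a\in\Rl^4$ in all its arguments, and $Q:=q_1+\dots+q_n$ for $q=(q_1,\dots,q_n)\in\Rl^{4n}$.

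\section{Deformed quantum fields}\label{sec:fields}

\subsection{The undeformed theory}

Let $\phi_1,\dots,\phi_K$ be the components of Wightman fields of any spin on a Hilbert space $\Hil$, with vacuum $\Om$ \cite{SW,Jost}. For each multi-index $\bm=(m_1,\dots,m_n)$, the vectors $\phi_{m_1}(g_1)\cdots\phi_{m_n}(g_n)\Om$ define an $\Hil$-valued tempered distribution $\Psi_\bm$ on $\Rl^{4n}$. For $n=0$, test functions are numbers and $\Psi_\emptyset(g)=g\,\Om$. The fields act on the span $\DD$ of all $\Psi_\bm(g)$ by $\phi_k(f)\Psi_\bm(g)=\Psi_{k\bm}(f\ot g)$.

The translations $U(a)=e^{iP\cdot a}$ satisfy $U(a)\Psi_\bm(g)=\Psi_\bm(g_{(a)})$, and the joint spectrum of $P$ lies in $V_+$. Integrating over $a$ against a Schwartz function gives, for $u\in C_0^\infty(\Rl^4)$,
\begin{equation}\label{uP}
u(P)\Psi_\bm(g)=\Psi_\bm(g_u),\qquad \widetilde{g_u}(q):=u(Q)\,\tilde g(q).
\end{equation}
Throughout, $k,l$ are two indices and $\pm$ is a sign such that, on $\DD$,
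\begin{equation}\label{loc}
[\phi_k(x_1),\phi_l(x_2)]_\pm=0\qquad\text{for }(x_1-x_2)^2<0.
\end{equation}

Recall that a tempered distribution, scalar or $\Hil$-valued, annihilates every Schwartz function whose support is disjoint from its own. For compactly supported functions this is the defining property of the support. The general case follows on multiplying by $\chi(t\,\cdot)$, with $\chi\in C_0^\infty$ equal to $1$ near the origin, and letting $t\to0$.

\subsection{The deformation}

\begin{definition}{\bf (Moyal tensor product and deformed fields \cite{Sol08,GL08})}\\
For a real antisymmetric matrix $\te$ and $f\in\Ss(\Rl^4)$, $g\in\Ss(\Rl^{4n})$, put
\begin{align}
\widetilde{(f\ot_\te g)}(p,q)&:=e^{-\frac i2p\te Q}\,\tilde f(p)\,\tilde g(q),\label{moyal}\\
\phi^\te_k(f)\Psi_\bm(g)&:=\Psi_{k\bm}(f\ot_\te g).\label{field}
\end{align}
\end{definition}

The phase in \eqref{moyal} is a multiplier of Schwartz space, so $\ot_\te$ is continuous.

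\medskip\noindent{\em Remark:} It is known that \eqref{field} defines a linear operator on $\DD$. For completeness, here is a direct reason. With $\chi$ as above and $e_{t,p}(x):=\chi(tx)e^{-ip\cdot x}$, formula \eqref{moyal} gives $f\ot_\te g=\lim_{t\to0}(2\pi)^{-4}\int d^4p\,\tilde f(p)\,e_{t,p}\ot g_{(\te p/2)}$, the integral and the limit converging in $\Ss$. Hence the right hand side of \eqref{field} equals $\lim_{t\to0}(2\pi)^{-4}\int d^4p\,\tilde f(p)\,\phi_k(e_{t,p})U(\te p/2)\Psi_\bm(g)$, which depends only on the vector $\Psi_\bm(g)$, and does so linearly.

\section{The Moyal tensor product in relative coordinates}\label{sec:moyal}

For $F\in\Ss(\Rl^{4(n+2)})$, we keep the difference $\xi$ of the first two arguments and Fourier transform the remaining variables,
\begin{equation}\label{hat}
\hat F(\xi,r,q):=\int d^4x\,d^{4n}y\;e^{i(r\cdot x+\sum_jq_j\cdot y_j)}\,F(x+\tfrac12\xi,\,x-\tfrac12\xi,\,y).
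\end{equation}
The map $F\mapsto\hat F$ is a topological automorphism of Schwartz space. Transforming also in $\xi$ gives
\begin{equation}\label{full}
\int d^4\xi\,e^{ip\cdot\xi}\,\hat F(\xi,r,q)=\tilde F(p_1,p_2,q),\qquad p=\tfrac12(p_1-p_2),\quad r=p_1+p_2.
\end{equation}
We write $F^\tau(x_1,x_2,y):=F(x_2,x_1,y)$, and denote the mean of $Q$ and $Q+r$ by
\[
s:=Q+\tfrac12r .
\]

\begin{lemma}\label{lem:shear}{\bf (Two opposite twists are one shear)}\\
Let $F=f_1\ot f_2\ot g$ with $f_1,f_2\in\Ss(\Rl^4)$, $g\in\Ss(\Rl^{4n})$, and let $G:=f_1\ot_\te(f_2\ot_{-\te}g)$. Then
\begin{equation}\label{shear}
\hat G(\xi,r,q)=\hat F(\xi+\te s,\,r,\,q),\qquad G^\tau=f_2\ot_{-\te}(f_1\ot_\te g).
\end{equation}
\end{lemma}

\begin{proof}
By antisymmetry, $p_1\te p_2=p\te r$, and therefore
\begin{equation}\label{key}
p_1\te(p_2+Q)-p_2\te Q=p\te r+2\,p\te Q=2\,p\te s.
\end{equation}
Thus \eqref{moyal} gives $\tilde G=e^{-ip\te s}\tilde F$. As $s$ depends only on $(r,q)$, this is the first claim, by \eqref{full}. Exchanging $(f_1,p_1,\te)$ with $(f_2,p_2,-\te)$ reverses the signs of both $p$ and $\te$ and leaves $s$ fixed. So it does not change $e^{-ip\te s}$, which is the second claim.
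\end{proof}

\section{Commutators of deformed fields}\label{sec:comm}

\subsection{Opposite noncommutativities}\label{sec:opp}

\begin{proposition}\label{prop:comm}{\bf (Commutation of oppositely deformed fields)}\\
Assume \eqref{loc}. Let $\te$ be any real antisymmetric matrix, let $f_1,f_2\in\Ss(\Rl^4)$, and put $S:=\overline{\supp f_1-\supp f_2}$. If all vectors in $S-\te V_+$ are spacelike, then $[\phi^\te_k(f_1),\phi_l^{-\te}(f_2)]_\pm=0$ on $\DD$.
\end{proposition}

\begin{proof}
Fix $\bm$, and define $\Hil$-valued tempered distributions $C$ and $\hat C$ by
\[
C(F)=\hat C(\hat F):=\Psi_{kl\bm}(F)\pm\Psi_{lk\bm}(F^\tau).
\]
So $C$ is the undeformed (anti-)commutator, with kernel $[\phi_k(x_1),\phi_l(x_2)]_\pm\Psi_\bm(y)$. We claim that
\begin{equation}\label{suppC}
\supp\hat C\subset\{(\xi,r,q):\ \xi^2\geq0,\ s\in V_+\}.
\end{equation}
The condition on $\xi$ is \eqref{loc}, since \eqref{hat} does not act on $\xi$. If $u\in C_0^\infty(\Rl^4)$ vanishes on $V_+$, then $u(P)=0$, and \eqref{uP} gives, for $F=f\ot f'\ot g$,
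\[
\hat C\big(u(Q)\hat F\big)=[\phi_k(f),\phi_l(f')]_\pm\,u(P)\Psi_\bm(g)=0,\qquad
\hat C\big(u(Q+r)\hat F\big)=u(P)\,C(F)=0.
\]
Such $F$ span a dense subspace. Hence $Q$ and $Q+r$ lie in $V_+$ on $\supp\hat C$, and so does their mean $s$. This proves \eqref{suppC}.

Now take $F=f_1\ot f_2\ot g$ and $G$ as in Lemma \ref{lem:shear}. That lemma and \eqref{field} give
\begin{equation}\label{comm}
[\phi^\te_k(f_1),\phi_l^{-\te}(f_2)]_\pm\Psi_\bm(g)=\hat C(\hat G).
\end{equation}
We have $\xi\in S$ on $\supp\hat F$, and hence $\xi+\te s\in S$ on $\supp\hat G$. At a common point of $\supp\hat G$ and $\supp\hat C$, we would have both $\xi\in S-\te V_+$ and $\xi^2\geq0$, contrary to the assumption. So the two supports are disjoint, and \eqref{comm} vanishes.
\end{proof}

\subsection{Wedge locality}

It remains to express the hypothesis of Proposition \ref{prop:comm} in terms of wedges. Fix $\kae,\kam\in\Rl$, put $\sigma:=1$ if $\kae\geq0$ and $\sigma:=-1$ otherwise, and let
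\[
\te_1:=\kae J\oplus\kam J,\qquad J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad W_1:=\{x\in\Rl^4:\ x_1>|x_0|\}.
\]
The noncommutativities considered in \cite{GL08} make up the orbit $\Sigma_{\kae\kam}$ of $\te_1$ under the proper orthochronous Lorentz group $\LGpo$, and wedges are assigned to them by
\[
\te=\La\te_1\La^T,\qquad W(\te):=\sigma\La W_1,\qquad\La\in\LGpo.
\]
What follows holds for any choice of $\La$ representing $\te$, so no restriction on $\kae,\kam$ is needed. The next lemma contains two known geometric facts \cite{GL07,TW}.

\begin{lemma}\label{lem:wedge}{\bf (Wedges and noncommutativities)}\\
Let $\te,\te'\in\Sigma_{\kae\kam}$.
\begin{enumerate}
\item[a)] $-\te V_+\subset\overline{W(\te)}$.
\item[b)] If a translate of $W(\te')$ is spacelike to $W(\te)$, then $\te'=-\te$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $s\in V_+$, the first two components of $-\te_1s$ are $\kae(s_1,s_0)$, so $-\te_1s\in\sigma\overline{W_1}$. The claim follows because $\La^T\eta=\eta\La^{-1}$ implies $\te V_+=\La(\te_1V_+)$.

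b) Let $\La,\La'$ represent $\te,\te'$, and put $L:=\La^{-1}\La'$. Then $LW_1+a\subset W_1'$ for some $a$. Moreover $W_1'\subset-\overline{W_1}$, because any point outside $-\overline{W_1}$ is joined to $W_1$ by a light ray in one of the directions $(\pm1,1,0,0)$. Scaling $a$ to $0$ gives $L\overline{W_1}\subset-\overline{W_1}$. Hence $L$ preserves the plane $\overline{W_1}\cap(-\overline{W_1})=\{x_0=x_1=0\}$ and its orthogonal complement, that is, $L=B\oplus R$ with $B\in{\rm O}(1,1)$, $R\in{\rm O}(2)$. Since $B$ preserves the direction of time and exchanges right and left, $\det B=-1$, and then $\det R=-1$ as well. Now $MJM^T=(\det M)J$ for every $2\times2$ matrix $M$. So $L\te_1L^T=-\te_1$, which means $\te'=-\te$.
\end{proof}

We can now prove \cite[Theorem 4.5]{GL08}.

\begin{theorem}\label{thm:main}{\bf (Wedge locality of the deformed fields)}\\
Let $\phi_k,\phi_l$ satisfy \eqref{loc}. Let $\te,\te'\in\Sigma_{\kae\kam}$ and $f_1,f_2\in\Ss(\Rl^4)$ be such that
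\begin{equation}\label{causal}
\supp f_1+W(\te)\subset\big(\supp f_2+W(\te')\big)'.
\end{equation}
Then $[\phi_k^\te(f_1),\phi_l^{\te'}(f_2)]_\pm\Psi=0$ for all $\Psi\in\DD$.
\end{theorem}

\begin{proof}
We may assume $f_1,f_2\neq0$, so that $\te'=-\te$ by Lemma \ref{lem:wedge} b). Consider the open cone $\Gamma:=W(\te)-W(\te')$. By \eqref{causal}, the set $\supp f_1-\supp f_2+\Gamma$ consists of spacelike vectors, and it equals $S+\Gamma$ because $\Gamma$ is open. Lemma \ref{lem:wedge} a) and $W(\te)+\overline{W(\te)}\subset W(\te)$ give
\[
S+w-\te V_+\subset S+\Gamma\qquad\text{for all }w\in\Gamma.
\]
So Proposition \ref{prop:comm} applies to the pair $(f_1)_{(w)},f_2$. As \eqref{comm} is continuous in $f_1$, letting $w\to0$ in $\Gamma$ finishes the proof.
\end{proof}

The translation by $w$ takes care of supports which are unbounded or touch the boundaries of the wedges, both of which \eqref{causal} allows.

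\section{Conclusions}\label{sec:concl}

Wedge locality has been reduced to the identity \eqref{key} and the supports dictated by the Wightman axioms. The argument also yields the deformed commutator exactly, whether or not it vanishes. By \eqref{shear} and \eqref{comm}, its kernel in the variables \eqref{hat} is
\[
\hat C^\te(\xi,r,q)=\hat C(\xi-\te s,\,r,\,q).
\]
For each value of the mean momentum $s$, the light cone in the relative coordinate is therefore displaced rigidly by $\te s$, and the wedge arises from letting $s$ range over $V_+$.

The same coordinates show why the two noncommutativities should be opposite. For equal parameters $\te$, the two orderings of the fields are twisted by $e^{-\frac i2(p\te r+r\te Q)}$ and $e^{-\frac i2(-p\te r+r\te Q)}$. They are sheared in opposite directions, and no longer combine into the undeformed commutator.

Finally, Lorentz covariance of the fields was never used, and the dimension of spacetime played no role in Sections \ref{sec:moyal} and \ref{sec:opp}. Proposition \ref{prop:comm}, the Wightman counterpart of the commutation lemma of \cite{BS08}, thus holds for local, translation covariant fields with positive energy in any dimension.

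\end{document}
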